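\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,url}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\H{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{\overline{P}}

\newtheoremstyle{mystyle}{}{}{}{0pt}{}{.}{ }{\textbf{\thmname{#1}\thmnumber{ #2}}\thmnote{ (#3)}}
\theoremstyle{mystyle}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
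\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmname{#1}\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

\begin{document}
\title{The Brauer map of a smooth stack with affine diagonal need not be surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct smooth algebraic stacks with affine diagonal for which $\Br \ne \Br'$. One has affine space as its good moduli space, and satisfies $\Br = 0$ and $\Br' = \Z/(n)$. A second has a smooth projective good moduli space. A third, defined over any field, is generically a scheme.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mc{X}$ be a quasi-compact algebraic stack. The classes of Azumaya algebras on $\mc{X}$ form a subgroup $\Br(\mc{X})$ of $\Br'(\mc{X}) := \H^{2}_{\mr{fppf}}(\mc{X},\G_{m})_{\mr{tors}}$, and Grothendieck's question \cite{Gro68} is whether the two groups agree. Gabber proved that they do for schemes with an ample line bundle \cite{dJ}. By the finite flat covers of Kresch and Vistoli \cite{KV04}, they also agree for smooth, separated, generically tame Deligne--Mumford stacks with quasi-projective coarse moduli space. For a twist of a weighted projective stack, Shin \cite{Shi20} shows that every cohomological Brauer class comes from the base, so equality passes from the base to the stack. When stabilizers of positive dimension are allowed, a theorem of Mathur \cite[\S5]{Shi21} says that on a Noetherian stack with affine diagonal and a good moduli space, each class in $\Br'$ comes from an Azumaya algebra \'etale locally on the moduli space.

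The counterexamples in the literature are the non-separated singular surface of Edidin, Hassett, Kresch, Vistoli \cite[3.11]{EHKV01}, and the classifying stacks of $\Z^{2}$ and of abelian varieties \cite{Shi21}; see \cite[\S2]{GHM26} for a recent account of the problem. None of these has affine diagonal. One might therefore hope that Gabber's theorem extends to smooth stacks with affine diagonal, at least when there is a quasi-projective good moduli space or the generic stabilizer is trivial. We show that it does not. Fix an integer $n \ge 2$.

\begin{theorem} \label{thm-affine} Let $k$ be an algebraically closed field of characteristic $0$. There is a smooth irreducible algebraic stack $\mc{X}$ of finite type over $k$, with affine diagonal and with good moduli space $\A_{k}^{n+6}$, such that \[ \Br(\mc{X}) = 0 \qquad\text{and}\qquad \Br'(\mc{X}) \simeq \Z/(n). \] Every vector bundle on $\mc{X}$ is trivial. \end{theorem}

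\begin{theorem} \label{thm-projective} Let $k$ be an algebraically closed field of characteristic $0$. There is a smooth irreducible algebraic stack $\mc{Y}$ of finite type over $k$, with affine diagonal, whose good moduli space is a smooth projective variety, such that $\Br'(\mc{Y})/\Br(\mc{Y})$ has an element of order $n$. \end{theorem}

\begin{theorem} \label{thm-generic} Let $k$ be any field. There is a smooth irreducible algebraic stack $\mc{X}'$ of finite type over $k$, with affine diagonal and with a dense open substack that is a scheme, such that $\Br'(\mc{X}')/\Br(\mc{X}')$ has an element of order $n$. \end{theorem}

The three examples come from one construction, given in Section \ref{sec-chains}. Over a variety with five normal crossings divisors, we consider periodic chains of rank $n$ vector bundles in which the determinant of each map is the equation of one of the divisors. The order of the divisors along the chain varies from one open set to another. These chains form a $\mu_{n}$-gerbe $\mc{G} \to \mc{X}$, and its class is the counterexample.

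In Section \ref{sec-bundles} we study vector bundles on $\mc{G}$. A chain whose maps vanish has a product of copies of $\SL_{n}$ as its automorphism group. A vector bundle assigns a nonnegative number to each factor, namely the Dynkin index of its fiber, and these numbers add when factors merge under generization. We choose the orders so that the resulting linear equations have no nonzero nonnegative solution. This forces $\mu_{n}$ to act trivially on every vector bundle. Sections \ref{sec-affine} and \ref{sec-projective} supply an affine and a projective base, and Section \ref{sec-generic} removes the generic stabilizer.

Periodic lattice chains are familiar from Bruhat--Tits theory; see e.g. \cite[Chapter 3]{RZ96}. Weights of stabilizers were used to constrain equivariant vector bundles on toric varieties by Payne \cite{Pay09}, and quadratic forms on cocharacters of stabilizers play a central role in \cite{HL14}. The inequality in Lemma \ref{lem-measure} was suggested by the Milnor--Wood inequality for flat circle bundles \cite{Woo71}.

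\section{Periodic chains} \label{sec-chains}

In this section $k$ is any field. We order $\Z^{r}$ coordinatewise and write $\one := (1,\dotsc,1)$.

\begin{pg}[The complex $K$] Let $K$ be the simplicial complex on $\{1,\dotsc,5\}$ whose maximal faces are \begin{align} \label{eq-triangles} (1,2,5), \quad (2,4,5), \quad (4,1,5), \quad (2,3,4), \quad (3,1,4). \end{align} We count $\emptyset$ as a face. The minimal non-faces are $\{3,5\}$, $\{1,2,3\}$, $\{1,2,4\}$. With the orientations shown, the boundaries of the five triangles add up to $(1,2)+(2,3)+(3,1)$.

For $\sigma \in K$, let $P_{\sigma} \subset \Z^{\sigma}$ be the set of vectors $v$ satisfying those of the following conditions whose two indices lie in $\sigma$: \begin{equation} \label{eq-conditions} \begin{aligned} v_{i}-v_{j} &\in \{0,1\} \quad \text{for } ij = 12,\ 23,\ 24,\ 34,\ 41,\ 15,\ 25,\ 45, \\ v_{3}-v_{1} &\in \{1,2\}. \end{aligned} \end{equation} There is one condition for each edge of $K$. Set $\oP_{\sigma} := P_{\sigma}/\Z\one$, and let $\Lambda_{\sigma} \subset \Z^{5}$ be the preimage of $P_{\sigma}$. For $\tau \subset \sigma$ we have $\Lambda_{\sigma} \subset \Lambda_{\tau}$, and we denote the projection by $p_{\tau} : \oP_{\sigma} \to \oP_{\tau}$. \end{pg}

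\begin{lemma} \label{lem-path} Let $\sigma \in K$ have $r \ge 1$ elements. Then $P_{\sigma}$ is an increasing sequence $(v^{s})_{s \in \Z}$ such that $v^{s+r} = v^{s}+\one$ and each $v^{s}-v^{s-1}$ is a standard basis vector. For $\tau \subset \sigma$, the projection $P_{\sigma} \to P_{\tau}$ is surjective. \end{lemma}
\begin{proof} The first claim is clear for $r \le 2$. For each of the first four triangles $(i,j,l)$ in \eqref{eq-triangles}, the conditions read $v_{i} \ge v_{j} \ge v_{l} \ge v_{i}-1$; the sequence starts at $0$ and raises the coordinates $i,j,l$ in turn. For the last triangle, the conditions say that $(v_{3}-v_{4},v_{4}-v_{1})$ is $(1,0)$, $(0,1)$ or $(1,1)$; the sequence starts at $(v_{1},v_{3},v_{4}) = (0,1,0)$ and raises the coordinates $4,3,1$ in turn. For $\tau \ne \emptyset$, the image of $P_{\sigma}$ in $P_{\tau}$ is unbounded in both directions and moves by standard basis vectors, so it omits no term. \end{proof}

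\begin{pg}[The base] \label{setup} Let $B$ be a smooth, separated, geometrically irreducible $k$-scheme of finite type with effective Cartier divisors $D_{1},\dotsc,D_{5}$. We assume that $D_{\sigma} := \bigcap_{i \in \sigma} D_{i}$ is nonempty and smooth of pure codimension $|\sigma|$ if $\sigma \in K$, and empty otherwise. Set $D := \sum D_{i}$. We also suppose given a line bundle $L$ and an isomorphism $L^{\otimes n} \simeq \mc{O}_{B}(D)$.

Let $x_{i}$ be the canonical section of $\mc{O}_{B}(D_{i})$. For $b \in \Z^{5}$, write $\mc{O}(b) := \mc{O}_{B}(\sum b_{i}D_{i})$ and $x^{b} := \prod x_{i}^{b_{i}}$. For $z \in B$, set $\sigma(z) := \{i : z \in D_{i}\} \in K$. The open sets \[ \textstyle B^{\sigma} := B \setminus \bigcup_{i \notin \sigma} D_{i} \qquad (\sigma \in K) \] cover $B$, and $B^{\sigma} \cap B^{\tau} = B^{\sigma \cap \tau}$. \end{pg}

\begin{definition} Let $\Lambda \subset \Z^{5}$ be stable under translation by $\pm\one$. A \emph{$\Lambda$-chain} on a $B$-scheme $T$ consists of \begin{enumerate} \item vector bundles $E_{b}$ of rank $n$ on $T$ for $b \in \Lambda$, and maps $\varphi_{b,b'} : E_{b} \to E_{b'}$ for $b \le b'$, forming a functor on $\Lambda$; \item isomorphisms $\varepsilon_{b} : E_{b+\one} \to E_{b} \otimes L$ commuting with the maps $\varphi$; \item isomorphisms $\delta_{b} : \det E_{b} \to \mc{O}(b)_{T}$, under which $\det \varphi_{b,b'}$ is multiplication by $x^{b'-b}$ and $\det \varepsilon_{b}$ is induced by the given isomorphism $\mc{O}(\one) \simeq L^{\otimes n}$. \end{enumerate} Let $\mc{G}^{\sigma}$ be the stack of $\Lambda_{\sigma}$-chains on $B^{\sigma}$-schemes. \end{definition}

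\begin{lemma} \label{lem-restrict} Let $\tau \in K$. Let $\Lambda \subset \Lambda_{\tau}$ be stable under translation by $\pm\one$ and under coordinatewise maximum, and suppose that $\Lambda \to P_{\tau}$ is surjective. On any $B^{\tau}$-scheme, restriction from $\Lambda_{\tau}$-chains to $\Lambda$-chains is an equivalence. \end{lemma}
\begin{proof} The sections $x_{i}$ with $i \notin \tau$ are invertible, so $\varphi_{b,b'}$ is an isomorphism whenever $b|_{\tau} = b'|_{\tau}$. Given a $\Lambda$-chain and $c \in \Lambda_{\tau}$, the set $\{b \in \Lambda : b|_{\tau} = c|_{\tau}\}$ is nonempty and directed. Let $E_{c}$ be the colimit of the $E_{b}$ over this set; all transition maps are isomorphisms. Set $\delta_{c} := x^{c-b}\delta_{b}$, which does not depend on $b$. If $c \le c'$ and $b,b' \in \Lambda$ lie over $c|_{\tau},c'|_{\tau}$, then $\max(b,b')$ lies over $c'|_{\tau}$, so we obtain a map $E_{c} \to E_{c'}$, independent of choices by directedness. The isomorphisms $\varepsilon_{b}$ pass to the colimit. This construction is quasi-inverse to restriction. \end{proof}

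\begin{pg}[Gluing] For $\tau \subset \sigma$, Lemma \ref{lem-path} shows that Lemma \ref{lem-restrict} applies to $\Lambda = \Lambda_{\sigma}$. Thus restriction is an equivalence $\mc{G}^{\tau} \to \mc{G}^{\sigma} \times_{B} B^{\tau}$. Restriction functors are strictly transitive, so the $\mc{G}^{\sigma}$ glue to a stack $\mc{G} \to B$ with $\mc{G} \times_{B} B^{\sigma} \simeq \mc{G}^{\sigma}$. \end{pg}

\begin{pg}[Charts] \label{charts} Let $\sigma \in K$ have $r \ge 1$ elements. Let $U \subset B^{\sigma}$ be an affine open on which $L$ and the $\mc{O}_{B}(D_{i})$ are trivialized, compatibly with $L^{\otimes n} \simeq \mc{O}_{B}(D)$. Extend the vectors $v^{0},\dotsc,v^{r-1}$ of Lemma \ref{lem-path} by zeros to $b^{0},\dotsc,b^{r-1} \in \Lambda_{\sigma}$, and define $b^{s}$ for all $s \in \Z$ by $b^{s+r} = b^{s}+\one$. The functions $y_{s} := x^{b^{s}-b^{s-1}}$, for $1 \le s \le r$, are equations on $U$ for the divisors $D_{i}$ with $i \in \sigma$. Applying Lemma \ref{lem-restrict} to $\{b^{s}\} \subset \Lambda_{\sigma}$ gives \begin{align} \label{eq-chart} \mc{G} \times_{B} U \simeq [W/\SL_{n}^{r}], \qquad W := \{(z,\varphi_{1},\dotsc,\varphi_{r}) \in U \times \Mat_{n}^{r} : \det \varphi_{s} = y_{s}(z)\}. \end{align} The factors of $\SL_{n}^{r}$ are indexed by $\oP_{\sigma} \simeq \Z/(r)$, and $(h_{s})$ acts by $\varphi_{s} \mapsto h_{s}\varphi_{s}h_{s-1}^{-1}$.

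Scalar multiplication on all the $E_{b}$ embeds $\mu_{n}$ centrally in the inertia of $\mc{G}$. Let $\mc{G} \to \mc{X}$ be the rigidification \cite[A.1]{AOV08}. It is a $\mu_{n}$-gerbe, and $\mc{X} \times_{B} U \simeq [W/(\SL_{n}^{r}/\mu_{n})]$. We denote by \[ \alpha \in \Br'(\mc{X}) \] the image of its class under $\mu_{n} \to \G_{m}$. Then $n\alpha = 0$. \end{pg}

\begin{lemma} \label{lem-smooth} The stacks $\mc{G}$ and $\mc{X}$ are algebraic, of finite type, smooth and geometrically irreducible over $k$. They are flat over $B$ and have affine diagonal. \end{lemma}
\begin{proof} By \eqref{eq-chart}, both stacks are algebraic and have affine diagonal over $B$, hence over $k$. The map $\det : \Mat_{n} \to \A^{1}$ is flat with geometrically irreducible fibers, so the same holds for $W \to U$. It remains to see that $W$ is smooth. Suppose $\sum_{s} c_{s}(\mr{d}\det\varphi_{s}-\mr{d}y_{s}) = 0$ at a geometric point of $W$. If $y_{s} \ne 0$ there, then $\varphi_{s}$ is invertible, so $\mr{d}\det\varphi_{s} \ne 0$ and $c_{s} = 0$. The remaining $\mr{d}y_{s}$ are linearly independent by \ref{setup}, so all $c_{s}$ vanish. \end{proof}

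\begin{pg}[Holonomy] We call $g_{b} := \varepsilon_{b} \circ \varphi_{b,b+\one} : E_{b} \to E_{b} \otimes L$ the \emph{holonomy} of a chain at $b$. The sections $c_{j} := \tr(\wedge^{j}g_{b})$ of $L^{\otimes j}$ do not depend on $b$, since $\mc{G}$ is integral and the $g_{b}$ are conjugate over $B^{\emptyset}$. Let $Y \to B$ be the total space of $L \oplus L^{\otimes 2} \oplus \dotsb \oplus L^{\otimes (n-1)}$. Then $(c_{1},\dotsc,c_{n-1})$ defines a morphism $\pi : \mc{X} \to Y$. \end{pg}

\begin{lemma} \label{lem-gms} If $k$ is algebraically closed of characteristic $0$, then $\pi$ is a good moduli space. \end{lemma}
\begin{proof} The claim is local on $Y$, and good moduli spaces are stable under base change \cite[4.7]{Alp13}. By \eqref{eq-chart}, it suffices to show that \[ (\det\varphi_{1},\dotsc,\det\varphi_{r},c_{1},\dotsc,c_{n-1}) : \Mat_{n}^{r}/\!/\SL_{n}^{r} \to \A^{r+n-1} \] is an isomorphism. Since the source is an affine variety and the target is normal, it is enough that this map be surjective and birational.

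A point $(d_{1},\dotsc,d_{r},c_{1},\dotsc,c_{n-1})$ prescribes the eigenvalues $t_{1},\dotsc,t_{n}$ of $\varphi_{r} \dotsb \varphi_{1}$, whose product is $d_{1} \dotsb d_{r}$. If some $d_{s}$ vanishes, we may assume after cyclic relabeling that $d_{r} = 0$, and that $t_{n} = 0$. Take $\varphi_{s} := \diag(1,\dotsc,1,d_{s})$ for $s < r$ and $\varphi_{r} := \diag(t_{1},\dotsc,t_{n-1},t)$, where $t := 0$ if $d_{r} = 0$ and $t := t_{n}/(d_{1} \dotsb d_{r-1})$ otherwise. This proves surjectivity. If all $d_{s}$ are nonzero, the group action brings $\varphi_{1},\dotsc,\varphi_{r-1}$ to the form above, and the remaining freedom is conjugation of $\varphi_{r} \dotsb \varphi_{1}$ by $\SL_{n}$. If moreover the $t_{i}$ are distinct, the fiber in $\Mat_{n}^{r}$ is therefore a single orbit. Hence the map is birational. \end{proof}

\section{Vector bundles on the stack of chains} \label{sec-bundles}

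In this section $k$ is algebraically closed, of any characteristic. We push forward real-valued functions along maps of finite sets by summing over the fibers.

\begin{lemma} \label{lem-measure} Suppose given functions $q^{\sigma} : \oP_{\sigma} \to \R_{\ge 0}$, for all nonempty $\sigma \in K$, such that $p_{\tau\ast}q^{\sigma} = q^{\tau}$ whenever $\emptyset \ne \tau \subset \sigma$. Then every $q^{\sigma}$ is zero. \end{lemma}
\begin{proof} Since $K$ is connected, $Q := \sum_{v} q^{\sigma}(v)$ does not depend on $\sigma$. For an edge $\{i,j\} \subset \sigma$, the function $v \mapsto v_{i}-v_{j}$ on $\oP_{\sigma}$ factors through $\oP_{\{i,j\}}$. Hence \[ \textstyle \theta_{ij} := \sum_{v \in \oP_{\sigma}} q^{\sigma}(v)(v_{i}-v_{j}) \] does not depend on the choice of $\sigma \supset \{i,j\}$. We have $\theta_{ji} = -\theta_{ij}$, and $\theta_{ij}+\theta_{jl}+\theta_{li} = 0$ for every triangle $\{i,j,l\} \in K$. Summing over \eqref{eq-triangles} gives \[ \theta_{12}+\theta_{23}+\theta_{31} = 0. \] On the other hand, \eqref{eq-conditions} gives $\theta_{12} \ge 0$, $\theta_{23} \ge 0$ and $\theta_{31} \ge Q$. Thus $Q = 0$. \end{proof}

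\begin{pg}[Zero chains] \label{zero} For $z \in D(k)$, let $o_{z} \in \mc{G}(k)$ be the point $(z,0,\dotsc,0)$ of a chart \eqref{eq-chart} with $\sigma = \sigma(z)$. Its automorphism group is $\prod_{v \in \oP_{\sigma}} \SL_{n}$. Let $\lambda_{v}$ be the cocharacter $t \mapsto \diag(t,t^{-1},1,\dotsc,1)$ of the factor indexed by $v$; its conjugacy class does not depend on the chart.

Let $Z \subset B$ be a smooth closed subvariety transverse to all the $D_{\sigma}$; we allow $Z = B$. Let $\mc{N}_{Z} \subset \mc{G}$ be the closed substack lying over $Z$ on which $c_{1},\dotsc,c_{n-1}$ vanish, and let $\mc{V}$ be a vector bundle on $\mc{N}_{Z}$. For $z \in (Z \cap D)(k)$, define \[ q_{z} : \oP_{\sigma(z)} \to \Z_{\ge 0} \] by letting $q_{z}(v)$ be the sum of the squares of the weights of $\lambda_{v}$ on the fiber $\mc{V}_{o_{z}}$, counted with multiplicity. We record two properties. \begin{enumerate} \item For a subset $S \subset \oP_{\sigma(z)}$, the sum of the squares of the weights of $\prod_{v \in S} \lambda_{v}$ is $\sum_{v \in S} q_{z}(v)$. Indeed, for $v \ne v'$, a Weyl reflection in the factor $v$ inverts $\lambda_{v}$ and fixes $\lambda_{v'}$. Hence the cross term $\sum_{\chi} \langle \chi,\lambda_{v} \rangle \langle \chi,\lambda_{v'} \rangle$, summed over the weights $\chi$ of $\mc{V}_{o_{z}}$, equals its own negative. \item If $q_{z} = 0$, then the automorphism group of $o_{z}$ acts trivially on $\mc{V}_{o_{z}}$. Indeed, a closed normal subgroup of $\SL_{n}$ containing a nontrivial torus is all of $\SL_{n}$. \end{enumerate} \end{pg}

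\begin{lemma} \label{lem-constant} Let $\tau \in K$ be nonempty and let $C$ be a connected component of $Z \cap D_{\tau}$. Then the function $p_{\tau\ast}q_{z}$ on $\oP_{\tau}$ is the same for all $z \in C(k)$. \end{lemma}
\begin{proof} It suffices to show that it is constant on a Zariski neighborhood of a given $z \in C(k)$. Set $\sigma := \sigma(z)$ and choose a chart \eqref{eq-chart} with $z \in U$. Let $C'$ be the reduced subscheme of $(C \cap U) \times \A^{r}$ defined by $t_{s}^{n} = y_{s}$ for $1 \le s \le r$. The map $C' \to C \cap U$ is finite and surjective, with a single point over $z$. Let $C''$ be the connected component of that point. The other components have closed images missing $z$, so the image of $C''$ contains a neighborhood of $z$ in $C$.

Setting $\varphi_{s} := t_{s} \cdot \id$ defines a morphism $C'' \to W$. If the step from $v^{s-1}$ to $v^{s}$ raises a coordinate in $\tau$, then $\varphi_{s} = 0$ on $C''$. In particular the holonomy vanishes, so $C''$ maps to $\mc{N}_{Z}$. Every other step joins two elements of $\oP_{\sigma}$ with the same image in $\oP_{\tau}$. Hence, for $w \in \oP_{\tau}$, the cocharacter \[ \textstyle \lambda := \prod_{v \in \oP_{\sigma},\ p_{\tau}(v) = w} \lambda_{v} \] of $\SL_{n}^{r}$ fixes the morphism $C'' \to W$. It therefore acts on the pullback of $\mc{V}$ to $C''$, and the multiset of its weights is the same at all points of $C''$.

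Consider a point of $C''(k)$ over $z' \in C(k)$, and set $\sigma' := \sigma(z')$, so that $\tau \subset \sigma' \subset \sigma$. At this point $\varphi_{s}$ is zero for the steps raising a coordinate in $\sigma'$, and is an invertible scalar for the other steps. Thus the chain is isomorphic to $o_{z'}$, and its automorphism group $\prod_{\oP_{\sigma'}} \SL_{n}$ sits in $\prod_{\oP_{\sigma}} \SL_{n}$ as the tuples that are constant on the fibers of $\oP_{\sigma} \to \oP_{\sigma'}$. So $\lambda$ is the product of the $\lambda_{v'}$ over all $v' \in \oP_{\sigma'}$ mapping to $w$. By \ref{zero}(1), the sum of the squares of its weights is $(p_{\tau\ast}q_{z'})(w)$. \end{proof}

\begin{lemma} \label{lem-vanish} Suppose that $D_{\sigma}$ is connected for every $\sigma \in K$. Then, for every vector bundle $\mc{V}$ on $\mc{G}$ and every $z \in D(k)$, the automorphism group of $o_{z}$ acts trivially on $\mc{V}_{o_{z}}$. \end{lemma}
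\begin{proof} Take $Z = B$. By Lemma \ref{lem-constant}, $q^{\sigma} := p_{\sigma\ast}q_{z}$ does not depend on $z \in D_{\sigma}(k)$. These functions are compatible, since $\emptyset \ne D_{\sigma} \subset D_{\tau}$ for $\tau \subset \sigma$. They vanish by Lemma \ref{lem-measure}, and we conclude by \ref{zero}(2). \end{proof}

To pass from vector bundles to Brauer classes, we use the standard relation between Azumaya algebras and twisted sheaves; compare \cite{dJ}, \cite[3.6]{EHKV01}.

\begin{lemma} \label{lem-twisted} Let $\mc{H} \to \mc{Y}$ be a $\mu_{n}$-gerbe over a connected algebraic stack of finite type over $k$, with class $\beta \in \Br'(\mc{Y})$. Suppose there is a point $o \in \mc{H}(k)$ such that $\mu_{n}$ acts trivially on $\mc{V}_{o}$ for every vector bundle $\mc{V}$ on $\mc{H}$. Then $\beta$ has order $n$ in $\Br'(\mc{Y})/\Br(\mc{Y})$. \end{lemma}
\begin{proof} Suppose that $m\beta$ is the class of an Azumaya algebra $\mc{A}$. The $\G_{m}$-gerbe of trivializations of $\mc{A}$ is then obtained from $\mc{H}$ by extension of the band along the character $\zeta \mapsto \zeta^{m}$. Its tautological bundle pulls back to a vector bundle of positive rank on $\mc{H}$, on which $\mu_{n}$ acts by this character. Looking at the fiber at $o$, we see that $n$ divides $m$. \end{proof}

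\section{Over affine space} \label{sec-affine}

\begin{pg}[Five hypersurfaces in $\A^{7}$] \label{affine-base} Over any field $k$, let $B := \Spec k[x_{1},x_{2},u_{1},\dotsc,u_{5}]$ and set \[ x_{3} := 1-x_{1}u_{1}-x_{2}u_{2}, \qquad x_{4} := 1-x_{1}u_{3}-x_{2}u_{4}, \qquad x_{5} := 1-x_{3}u_{5}. \] Let $D_{i} := \{x_{i} = 0\}$. These equations trivialize the $\mc{O}_{B}(D_{i})$, and we take $L := \mc{O}_{B}$.

The intersection $D_{\sigma}$ is empty for each of the three minimal non-faces of $K$. For $\sigma \in K$, we build $D_{\sigma}$ in stages, starting from a coordinate subspace of the $(x_{1},x_{2})$-plane. If $3 \in \sigma$, the variables $u_{1},u_{2}$ contribute an affine line bundle over the nonempty open set where $(x_{1},x_{2}) \ne (0,0)$; otherwise they are free. The same holds for the index $4$ and the variables $u_{3},u_{4}$. If $5 \in \sigma$, then $3 \notin \sigma$, and $u_{5} = x_{3}^{-1}$ on the nonempty open set where $x_{3} \ne 0$; otherwise $u_{5}$ is free. Thus $D_{\sigma}$ is smooth and geometrically irreducible of codimension $|\sigma|$, and we are in the situation of \ref{setup}.

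By Lemmas \ref{lem-vanish} and \ref{lem-twisted}, applied over an algebraic closure of $k$, the class $\alpha$ has order $n$ in $\Br'(\mc{X})/\Br(\mc{X})$. \end{pg}

In the rest of this section, $B$ is as in \ref{affine-base} and $k$ is algebraically closed of characteristic $0$.

\begin{lemma} \label{lem-bound} For every $m \ge 1$, the group $\H^{2}(\mc{X},\mu_{m})$ has order $\gcd(m,n)$. \end{lemma}
\begin{proof} We use that removing a closed substack of codimension at least $2$ from a smooth stack does not change $\H^{i}(-,\mu_{m})$ for $i \le 2$. This follows from cohomological purity on a smooth atlas.

Let $B^{\circ} := \bigcup_{i} B^{\{i\}}$, whose complement in $B$ has codimension $2$. By flatness, we may replace $\mc{X}$ by $\mc{X} \times_{B} B^{\circ}$. For $|\sigma| \le 1$ we have $\Lambda_{\sigma} = \Z^{5}$, so the bundle $E_{0}$ and the holonomy $g_{0}$ are defined over all of $B^{\circ}$. By \eqref{eq-chart}, they give an isomorphism \[ \mc{X} \times_{B} B^{\circ} \simeq [W^{\circ}/\PGL_{n}], \qquad W^{\circ} := \{(z,g) \in B^{\circ} \times \Mat_{n} : \det g = x_{1}(z) \dotsb x_{5}(z)\}. \]

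Let $\Omega \subset \Mat_{n \times (n-1)}$ be the set of matrices of rank $n-1$; its complement has codimension $2$. Let $W' \subset W^{\circ}$ be the open set on which the first $n-1$ columns of $g$ lie in $\Omega$. On $W^{\circ} \setminus W'$ these columns are dependent and $z \in D$, so $W^{\circ} \setminus W'$ has codimension $3$ in $B^{\circ} \times \Mat_{n}$ and codimension $2$ in $W^{\circ}$. The projection $W' \to B^{\circ} \times \Omega$ is a Zariski locally trivial $\A^{n-1}$-bundle, and $B^{\circ} \times \Omega$ is the complement of a closed set of codimension $2$ in an affine space. Hence $\H^{i}(W^{\circ},\mu_{m}) = 0$ for $i = 1,2$.

By smooth base change, the Leray spectral sequences for $[W^{\circ}/\PGL_{n}] \to \mr{B}\PGL_{n}$ and for $\Spec k \to \mr{B}\PGL_{n}$ now give \[ \H^{2}(\mc{X},\mu_{m}) \simeq \H^{2}(\mr{B}\PGL_{n},\mu_{m}) \simeq \H^{1}(\PGL_{n},\mu_{m}) \simeq \Hom(\mu_{n},\mu_{m}). \qedhere \] \end{proof}

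\begin{lemma} \label{lem-trivial} Every vector bundle on $\mc{X}$ is trivial. \end{lemma}
\begin{proof} A vector bundle descends to the good moduli space if the stabilizer of each closed point acts trivially on its fiber \cite[10.3]{Alp13}, and vector bundles on $Y = \A^{n+6}$ are trivial by the Quillen--Suslin theorem. So let $\mc{V}$ be a vector bundle on $\mc{G}$, and let $\xi$ be a closed point of $\mc{G}$ over $z \in B(k)$. In a chart, $\xi$ is a closed orbit in an affine variety, so its stabilizer $H$ is reductive. We show that $H$ acts trivially on $\mc{V}_{\xi}$.

Suppose $z \in D$, and write $\xi = (z,\varphi_{1},\dotsc,\varphi_{r})$ in a chart with $\sigma = \sigma(z)$. As in the treatment of weighted projective stacks in \cite{Shi20}, we contract by the multiplicative monoid $\A^{1}$. All $\det\varphi_{s}$ vanish, so $t \mapsto (z,t\varphi_{1},\dotsc,t\varphi_{r})$ is a morphism $\A^{1} \to W$, and it is fixed by $H$. Since $H$ is linearly reductive, the invariants form a direct summand of the pullback of $\mc{V}$ to $\A^{1}$, whose formation commutes with passage to fibers. At $t = 0$ this summand is the whole fiber by Lemma \ref{lem-vanish}, so the same holds at $t = 1$.

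Suppose $z \notin D$, and use the chart with $\sigma = \{1\}$ and $U = B^{\{1\}}$. Then $\xi = (z,g)$ with $g$ semisimple, and we may take $g$ diagonal. The centralizer $H$ of $g$ in $\SL_{n}$ is connected and reductive, so it is generated by conjugates of the diagonal torus $T$. The locus $\{(z',g') \in W : g' \text{ is diagonal}\}$ is the irreducible hypersurface $t_{1} \dotsb t_{n} = y_{1}$ in $U \times \A^{n}$. It is fixed by $T$, and it contains $o_{z'}$ for $z' \in D_{1} \cap U$. By Lemma \ref{lem-vanish}, $T$ acts trivially on $\mc{V}$ at such a point, hence along the whole locus. Thus $H$ acts trivially on $\mc{V}_{\xi}$. \end{proof}

\begin{pg}[Proof of Theorem \ref{thm-affine}] The geometric properties of $\mc{X}$ are given by Lemmas \ref{lem-smooth} and \ref{lem-gms}, and the last assertion is Lemma \ref{lem-trivial}. By the Kummer sequence and Lemma \ref{lem-bound}, the $m$-torsion subgroup of $\Br'(\mc{X})$ has at most $n$ elements for every $m$. Hence $\Br'(\mc{X})$ has at most $n$ elements. Since $\alpha$ has order $n$ modulo $\Br(\mc{X})$ by \ref{affine-base}, it generates $\Br'(\mc{X})$, and $\Br(\mc{X}) = 0$. \qed \end{pg}

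\begin{remark} Over each of the five open sets $B^{\sigma}$ with $|\sigma| = 3$, the class $\alpha$ is represented by the Azumaya algebra $\End(E_{b})$, for any $b \in \Lambda_{\sigma}$. So $\alpha$ lies in the Brauer group Zariski locally on the good moduli space. The global obstruction comes from the last condition in \eqref{eq-conditions}. If we replaced it by $v_{3}-v_{1} \in \{0,1\}$, then $0$ would lie in every $\Lambda_{\sigma}$, and $\End(E_{0})$ would represent $\alpha$ globally. \end{remark}

\section{Over a projective base} \label{sec-projective}

In this section $k$ is algebraically closed of characteristic $0$. We first find a projective base on which $L$ is ample and globally generated, and then restrict $\mc{X}$ to a general section of $Y \to B$.

\begin{pg}[Two blowups] Let $H_{1},H_{2},H_{3}$ be coordinate hyperplanes in $\P^{n+3}$. Blow up their intersection. Then blow up the intersection of the exceptional divisor with the strict transforms of $H_{1}$ and $H_{2}$. Let $\rho : B' \to \P^{n+3}$ be the result, let $D'_{1},D'_{2},D'_{3}$ be the strict transforms of the $H_{i}$, let $D'_{4}$ be the strict transform of the first exceptional divisor, and let $D'_{5}$ be the second exceptional divisor. These are torus-invariant divisors on a smooth toric variety, and the two star subdivisions turn the triangle $\{1,2,3\}$ into $K$. Hence $D'_{\sigma}$ is smooth and irreducible of codimension $|\sigma|$ for $\sigma \in K$, and empty otherwise.

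There is a $\rho$-ample divisor supported on $D'_{4} \cup D'_{5}$. Adding a large multiple of $\rho^{\ast}(H_{1}+H_{2}+H_{3})$ and passing to a multiple, we obtain a very ample divisor $A = \sum m_{i}D'_{i}$ with all $m_{i} > 0$. Set $N := m_{1} \dotsb m_{5}$ and $e_{i} := N/m_{i}$. \end{pg}

\begin{lemma} \label{lem-cover} There are a finite surjection $f : B \to B'$ and data $(D_{i},L)$ on $B$ as in \ref{setup} such that $f^{\ast}D'_{i} = e_{i}D_{i}$ and $L$ is ample and globally generated. \end{lemma}
\begin{proof} We take three covers in succession, keeping one connected component at each stage. The first is a Bloch--Gieseker cover \cite[4.1.10]{Laz04}. Embed $B'$ in a projective space by $|A|$, and pull back a general translate of the endomorphism raising the coordinates to the power $nN$. By Kleiman's transversality theorem, the result is smooth and the pullback of $\sum D'_{i}$ has simple normal crossings. The pullback of $\mc{O}(A)$ is $L^{\otimes nN}$ with $L$ ample and globally generated, and this persists under further finite covers.

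The second cover is given by Kawamata's covering lemma \cite[4.1.12]{Laz04}. It is a smooth finite cover on which $D'_{i}$ pulls back to $e_{i}D_{i}$, with each $D_{i}$ smooth and $D = \sum D_{i}$ a simple normal crossings divisor. Now $A$ pulls back to $ND$, so $\mc{O}(D) \otimes L^{\otimes -n}$ is $N$-torsion. The third cover is a finite \'etale cover trivializing this line bundle. \end{proof}

\begin{pg}[Proof of Theorem \ref{thm-projective}] Form $\mc{G} \to \mc{X} \to Y$ over the base $B$ of Lemma \ref{lem-cover}. A point $a$ of the vector space $\Gamma := \bigoplus_{j=1}^{n-1} \H^{0}(B,L^{\otimes j})$ is a section of $Y \to B$. Let $\mc{H} \to \mc{Y} \to B$ be the pullback of $\mc{G} \to \mc{X} \to Y$ along a general such section. Then $\mc{Y}$ has affine diagonal and good moduli space $B$, so it is connected. For a chart \eqref{eq-chart}, the subscheme of $W \times \Gamma$ defined by $c_{j} = a_{j}$ is an affine space bundle over $W$, because $L$ is globally generated. By generic smoothness, its general fiber over $\Gamma$ is smooth. Hence $\mc{Y}$ is smooth, and so irreducible.

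Let $Z \subset B$ be the zero locus of $a$, so that $\mc{N}_{Z} \subset \mc{H}$. Every connected component $S$ of a stratum $D_{\sigma}$ has dimension at least $n$, and $Z$ is cut out by $n-1$ general sections of ample, globally generated line bundles. By Bertini's theorems, $Z$ is smooth and transverse to $S$, and $Z \cap S$ is nonempty and connected.

Let $\mc{V}$ be a vector bundle on $\mc{H}$. For $\sigma \ne \emptyset$ and a component $S$ of $D_{\sigma}$, Lemma \ref{lem-constant} shows that $q^{S} := p_{\sigma\ast}q_{z}$ does not depend on $z \in (Z \cap S)(k)$. The strata $D_{\sigma}$ may be disconnected, so we average. Let $d_{S} > 0$ be the degree of $S \to D'_{\sigma}$, and set \[ q^{\sigma} := \frac{\sum_{S} d_{S}\,q^{S}}{\sum_{S} d_{S}}, \] where $S$ runs over the components of $D_{\sigma}$. Suppose $\sigma = \tau \sqcup \{i\}$ with $\tau \ne \emptyset$. Each component $S$ of $D_{\sigma}$ lies in a unique component $R$ of $D_{\tau}$, and then $p_{\tau\ast}q^{S} = q^{R}$. The map $R \to D'_{\tau}$ is a finite surjection of smooth varieties, hence flat, and it pulls $D'_{\sigma}$ back to $e_{i}(R \cap D_{i})$. Therefore $\sum_{S \subset R} d_{S} = d_{R}/e_{i}$, and it follows that $p_{\tau\ast}q^{\sigma} = q^{\tau}$.

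By Lemma \ref{lem-measure}, every $q^{\sigma}$ vanishes, and hence so does every $q^{S}$. By \ref{zero}(2), $\mu_{n}$ acts trivially on $\mc{V}_{o_{z}}$ for all $z \in (Z \cap D)(k)$. We conclude by Lemma \ref{lem-twisted}. \qed \end{pg}

\section{Generically trivial stabilizers} \label{sec-generic}

In this section $k$ is any field and $B$ is as in \ref{affine-base}. The generic stabilizer of $\mc{X}$ is a maximal torus of $\PGL_{n}$. We remove it by passing to the total space of a perfect complex on which it acts faithfully.

\begin{lemma} \label{lem-sheaf} There is a coherent sheaf $\mc{M}$ on $\mc{X}$, locally of projective dimension at most $1$, whose pullback to $\mc{G}^{\emptyset}$ is $E_{0}^{\otimes n}$. \end{lemma}
\begin{proof} Let $j : \mc{G}^{\emptyset} \to \mc{G}$ be the inclusion. On $\mc{G}^{\emptyset}$, the maps $\varphi$ identify every $E_{b}$ with $E_{0}$. Hence, on $\mc{G}^{\sigma}$, each $E_{b}^{\otimes n}$ with $b \in \Lambda_{\sigma}$ is a subsheaf of $j_{\ast}(E_{0}^{\otimes n})$, and this subsheaf depends only on $v = b|_{\sigma} \in P_{\sigma}$. Set \[ \textstyle F_{v} := \bigl( \prod_{i \in \sigma} x_{i}^{n\max(v_{i},0)} \bigr) \cdot E_{b}^{\otimes n} \qquad\text{and}\qquad \mc{M}^{\sigma} := \sum_{v \in P_{\sigma}} F_{v}. \] For $\tau \subset \sigma$, the restriction of $F_{v}$ to $\mc{G}^{\tau}$ is $F_{v|_{\tau}}$. Since $P_{\sigma} \to P_{\tau}$ is surjective, the $\mc{M}^{\sigma}$ glue to a subsheaf of $j_{\ast}(E_{0}^{\otimes n})$. The group $\mu_{n}$ acts trivially on it, so it descends to a sheaf $\mc{M}$ on $\mc{X}$.

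Fix $\sigma \ne \emptyset$ and write $F_{s} := F_{v^{s}}$ in the notation of Lemma \ref{lem-path}. Suppose the step from $v^{s-1}$ to $v^{s}$ raises the coordinate $i$. If $v_{i}^{s-1} < 0$, then $F_{s-1} \subset F_{s}$. If $v_{i}^{s-1} \ge 0$, then $F_{s} \subset F_{s-1}$, since $x_{i}E_{b^{s}} \subset E_{b^{s-1}}$ by Cramer's rule. Thus the $F_{s}$ increase for $s \ll 0$ and decrease for $s \gg 0$, and $\mc{M}^{\sigma} = \sum_{|s| \le \ell} F_{s}$ for large $\ell$. Let $G_{s}$ be the smaller of $F_{s-1}$ and $F_{s}$, and consider the map of vector bundles \[ \textstyle \bigoplus_{-\ell < s \le \ell} G_{s} \to \bigoplus_{-\ell \le s \le \ell} F_{s} \] given on $G_{s}$ by the difference of the two inclusions. Over $B^{\emptyset}$, this is the cellular chain complex of a segment with constant coefficients. So the map is injective, and its cokernel $C$ has a surjection onto $\mc{M}^{\sigma}$ which is generically an isomorphism. It remains to show that $C$ is torsion-free.

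We work on a smooth atlas. Since $C$ has projective dimension at most $1$, its associated points have codimension at most $1$, by the Auslander--Buchsbaum formula. By flatness over $B$, each such point lies over $B^{\{i\}}$ for some $i \in \sigma$. There, $F_{s-1} = F_{s}$ for every step that does not raise the coordinate $i$, so the sequence $(F_{s})$ first increases and then decreases. Now $C$ is the colimit of this diagram of inclusions, hence is isomorphic to its largest term, which is locally free. \end{proof}

\begin{pg}[Proof of Theorem \ref{thm-generic}] The sheaf $\mc{M}$ is a perfect complex of amplitude $[-1,0]$. Let $\mc{X}' \to \mc{X}$ be the associated vector bundle stack \cite[\S2]{BF97}; where $\mc{M}$ is resolved by vector bundles $G \to F$, it is the quotient $[F/G]$ of the total space of $F$ by the additive group $G$. The morphism $\mc{X}' \to \mc{X}$ is smooth of finite type, with irreducible fibers and affine diagonal. So $\mc{X}'$ is smooth and irreducible, with affine diagonal. Restricting to the zero section and using \ref{affine-base}, we see that the pullback of $\alpha$ has order $n$ in $\Br'(\mc{X}')/\Br(\mc{X}')$.

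Over $B^{\emptyset}$, the stack $\mc{X}'$ is the total space of $E_{0}^{\otimes n}$. At a geometric generic point, the holonomy has distinct eigenvalues, so its stabilizer is $T/\mu_{n}$ for a maximal torus $T \subset \SL_{n}$. The weights of $T$ on $E_{0}^{\otimes n}$ include the roots, which generate the character group of $T/\mu_{n}$. A generic vector has a nonzero component in each weight space, so its stabilizer is the trivial group scheme. Hence the inertia of $\mc{X}'$ is trivial over a dense open substack. This substack is an algebraic space of finite type with affine diagonal, and so contains a dense open subscheme. \qed \end{pg}

\begin{remark}[Quotient stacks] The quotient of an algebraic space by a linear algebraic group carries a vector bundle on which all stabilizers act faithfully. Thus none of $\mc{X}$, $\mc{Y}$, $\mc{X}'$ is such a quotient. The smooth non-quotient stack listed in the survey \cite[\S2.1]{AHL26} is Kresch's stack of prestable curves \cite[5.2]{Kre13}, whose diagonal is not affine. Our argument depends on a positive-dimensional stabilizer acting trivially on all vector bundles, so it gives no information about Grothendieck's question for quotient stacks, Deligne--Mumford stacks or schemes. \end{remark}

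\begin{thebibliography}{EHKV01}

\bibitem[AOV08]{AOV08} D. Abramovich, M. Olsson, A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem[AHL26]{AHL26} J. Alper, D. Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem[BF97]{BF97} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{A result of Gabber}, preprint.

\bibitem[EHKV01]{EHKV01} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.

\bibitem[GHM26]{GHM26} F. Gallardo, F. Hernandez, S. Mathur, \emph{Azumaya algebras on abelian torsors}, arXiv:2612.35676.

\bibitem[Gro68]{Gro68} A. Grothendieck, \emph{Le groupe de Brauer I, II}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

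\bibitem[HL14]{HL14} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[Kre13]{Kre13} A. Kresch, \emph{Flattening stratification and the stack of partial stabilizations of prestable curves}, Bull. Lond. Math. Soc. 45 (2013), 93--102.

\bibitem[KV04]{KV04} A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. Lond. Math. Soc. 36 (2004), 188--192.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Pay09]{Pay09} S. Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. 18 (2009), 1--36.

\bibitem[RZ96]{RZ96} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem[Shi20]{Shi20} M. Shin, \emph{The cohomological Brauer group of weighted projective spaces and stacks}, arXiv preprint, 2020.

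\bibitem[Shi21]{Shi21} M. Shin, \emph{The $\Br = \Br'$ question for some classifying stacks}, arXiv:2109.02758.

\bibitem[Woo71]{Woo71} J. W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}
\end{document}
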